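\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\wf}{\widetilde f}
\newcommand{\wS}{\widetilde S}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title{Non-contractible Periodic Orbits from Brouwer's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Tal proved that a surface homeomorphism isotopic to the identity,
whose fixed points lie in a disk, either has a non-contractible periodic
orbit or has a lift whose non-wandering orbits are uniformly bounded. We
give a short proof of this dichotomy. It uses Le Calvez's transverse
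foliation, Brouwer's translation lemma and winding numbers, and it quotes
no result of forcing theory. We also give a shorter proof of their bounded
deviation theorem on the torus.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the restrictions that the absence of non-contractible
periodic orbits puts on a surface homeomorphism. Let $S$ be a compact
orientable surface with a Riemannian metric, $\wS$ its universal cover with
the lifted distance $d$, and $G$ the group of deck transformations. Let $f$
be a homeomorphism of $S$ isotopic to the identity, and let $\wf$ be a lift
that commutes with $G$. We say that $f$ has a \emph{non-contractible
periodic orbit} if $\wf^n(z)=T(z)$ for some $z\in\wS$, some $n\ge1$ and some
$T\in G\setminus\{1\}$.

Suppose that there is no such orbit and that the fixed points of $f$ lie in
a disk. Tal \cite{Tal} showed, using Nielsen--Thurston theory, that the
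periodic orbits of $\wf$ are then uniformly bounded. Le Calvez and Tal
\cite{Forcing} extended this to bi-recurrent orbits with their forcing
theory, and Liu and Tal reached all non-wandering orbits.

\begin{theorem}[\cite{LT}, Theorem 1.1]\label{dichotomy}
Suppose that the fixed point set of $f$ lies in an open topological disk.
Then at least one of the following holds.
\begin{enumerate}
\item $f$ has a non-contractible periodic orbit.
\item There is $M>0$ such that $d(\wf^n(z),z)<M$ for every non-wandering
point $z$ of $\wf$ and every $n\in\Z$.
\end{enumerate}
\end{theorem}

(In \cite{LT} the first alternative is misprinted with a negation. The form
above is the one announced in the abstract and proved there.)

The same paper contains two results on the torus. In their statements
$\rho(\wf)$ is the rotation set of \cite{MZ}, and an area-preserving $f$ is
\emph{Hamiltonian} if the displacement of a lift has mean zero.

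\begin{theorem}[\cite{LT}, Theorem 1.2]\label{conservative}
Let $S=\T^2$. Suppose that $f$ preserves area, has periodic orbits but no
non-contractible one, and has its fixed points in a disk. Then either $f$ is
Hamiltonian and the displacements $\wf^n(z)-z$ are uniformly bounded, or
these displacements are unbounded and, for $n\ge0$, stay at bounded distance
from a half-line of irrational slope.
\end{theorem}

\begin{theorem}[\cite{LT}, Theorem 1.3]\label{deviation}
Let $S=\T^2$. Suppose that $f$ has no wandering point and that $\rho(\wf)$
is the segment from $0$ to a vector $v$ of irrational slope. Then
$\langle\wf^n(z)-z,v\rangle$ is bounded below, uniformly in $z\in\R^2$ and
$n\ge0$.
\end{theorem}

Our aim is a simpler proof of Theorem \ref{dichotomy}. The original proof
follows a transverse trajectory twice through five translates of a leaf. It
shortens the trajectory by forcing, builds two foliated strips, and
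distinguishes four cases, with subcases, according to how the trajectory
leaves and re-enters them. It concludes with the theorem on bi-recurrent
trajectories and the realization theorem of \cite{Forcing}.

The proof below needs none of these steps. Apart from plane topology, it
quotes only Brouwer's lemma and the existence of a transverse foliation
(Lemmas \ref{brouwer} and \ref{foliation}). It has two parts. First, we take
a shortest trajectory that repeats a piece meeting three translates of a
leaf. We close it into a loop and compare this loop with its farthest
overlapping translate along a cyclic subgroup of $G$. This shows that the
trajectory crosses one of its own translates. Second, such a crossing gives
a connected set that is disjoint from its image under a suitable map, but
not from all of its iterates. Brouwer's lemma then provides the periodic
orbit.

Several ideas come from earlier work. The covering argument of
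Section \ref{covering}, and the pigeonhole on the signs of winding numbers
along three translates of a leaf, are from \cite{Tal}. Admissible paths,
their crossings and the ordering of leaves are from \cite{Forcing}. The use
of a non-wandering point to repeat a piece of trajectory is from \cite{LT}.
Lemma \ref{realize} is a weak form of Theorem M of \cite{Horseshoes}. Its
proof borrows the separation argument behind the forcing lemma of
\cite{Forcing}, but the reduction to Brouwer's lemma is, to our knowledge,
new.

Theorem \ref{deviation} follows from the same local statement as
Theorem \ref{dichotomy}. As in \cite{LT}, we use the theorem of Salom\~ao
and Tal \cite{ST} and a pigeonhole argument at a barrier; our barriers are
built in the spirit of \cite{KT}. The passage from Theorem \ref{deviation}
to Theorem \ref{conservative} is that of \cite{LT}, and we recall it for
completeness.

Section 2 fixes the notation and the tools. Section 3 proves
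Theorem \ref{dichotomy}, and Section 4 treats the torus.

\section{Generalities on Transverse Foliations}

We take $S$ to be closed, connected and oriented, of genus at least one. Thus
$\wS$ is a plane and $G$ has no torsion. Nothing is lost: Theorem
\ref{dichotomy} is trivial for the sphere, and if $S$ has boundary we apply
it to the double of $S$, which retracts onto $S$.

\subsection{The Two Quoted Results}

\begin{lemma}[Brouwer; see Proposition 1.3 of \cite{Franks88}]\label{brouwer}
Let $h$ be an orientation-preserving homeomorphism of the plane without
fixed points. If $C$ is arcwise connected and $h(C)\cap C=\emptyset$, then
$h^k(C)\cap C=\emptyset$ for all $k\neq0$.
\end{lemma}

The usual statement is for disks. To obtain this one, apply it to a thin
disk around an arc of $C$.

\begin{lemma}[Le Calvez \cite{LC}, with the maximal isotopies of
\cite{BCL}]\label{foliation}
There exist a closed set $X\subset S$, an isotopy from the identity to $f$,
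and an oriented foliation $\mathcal F$ of $S\setminus X$ with the following
properties. The isotopy fixes $X$ pointwise and lifts to an isotopy from the
identity to $\wf$. The isotopy path of each point of $S\setminus X$ is
homotopic in $S\setminus X$, with fixed endpoints, to a path positively
transverse to $\mathcal F$.
\end{lemma}

From now on ``transverse'' means positively transverse. Let $\wX\subset\wS$
be the preimage of $X$, let $O$ be a component of $\wS\setminus\wX$, and let
$\pi:P\to O$ be its universal cover, with deck group $K$. The foliation
lifts to $O$ and to the plane $P$. The isotopy lifts to $P$, where it ends
at a lift $g$ of $\wf|_O$. Each $T\in G$ that preserves $O$ has lifts $\tau$
to $P$. These are the deck transformations of $P$ over its image in $S$. They
preserve the orientation and the foliation, and they commute with $g$.

\subsection{Segments and Crossings}

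A leaf $a$ of $P$ is a properly embedded line. It bounds two closed
half-planes $a^-$ and $a^+$, named so that transverse paths pass from $a^-$
to $a^+$. Every point is joined to its image under $g$ by a transverse path,
so
\begin{equation}\label{trap}
g(a^+)\subset\inte a^+,\qquad g^{-1}(a^-)\subset\inte a^-.
\end{equation}
Write $a<b$ if some transverse path goes from the leaf $a$ to the leaf $b$.
Its endpoints can then be chosen freely on $a$ and $b$. Any such path meets
exactly the leaves of the \emph{segment} $[a,b]=\{c: a\le c\le b\}$, once
each. The segment is \emph{admissible} if $g^q(a^-)$ meets $b^+$ for some
$q\ge1$. Subsegments and deck images of admissible segments are admissible.

By the Schoenflies theorem, finitely many pairwise disjoint half-planes are
cyclically ordered. Given four of them, the pairs $\{A,B\}$ and $\{A',B'\}$
are \emph{linked} if they alternate in this order. Equivalently,
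$A\cup\alpha\cup B$ separates $A'$ from $B'$ for one, and hence every, path
$\alpha$ from $A$ to $B$ that avoids $A'\cup B'$. Two segments $[a,b]$ and
$[c,e]$ \emph{cross} if the half-planes $a^-,b^+,c^-,e^+$ are pairwise
disjoint and $\{a^-,b^+\}$ is linked with $\{c^-,e^+\}$. Enlarging a segment
shrinks its two half-planes, so it preserves crossings.

Let $\Lambda:\R\to P$ be a proper transverse line. We call its left side
\emph{above} and its right side \emph{below}. The \emph{upward} direction
along the leaves is the one that crosses transverse paths from right to
left. A segment $\eta=[c,e]$ \emph{descends through} $\Lambda$ if $c$ lies
above $\Lambda$ and $e$ lies below it, and \emph{ascends through} $\Lambda$
in the opposite case. In both cases
\[
J(\eta)=\{t\in\R:\ \Lambda(t)\text{ lies on a leaf of }\eta\}
\]
is a non-empty open interval.

\begin{lemma}\label{cross}
\begin{enumerate}
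\item If $\eta$ ascends or descends through $\Lambda$ and
$J(\eta)\subset(s,t)$, then $\eta$ crosses the segment of leaves met by
$\Lambda|_{[s,t]}$.
\item If $\eta_1$ descends and $\eta_2$ ascends through $\Lambda$, and
$J(\eta_1)$ meets $J(\eta_2)$, then $\eta_1$ crosses $\eta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\eta=[c,e]$. The half-planes $c^-$ and $e^+$ lie on opposite
sides of $\Lambda$. Let $a$ and $b$ be the leaves through $\Lambda(s)$ and
$\Lambda(t)$. A leaf common to $\eta$ and $\Lambda$ separates $a^-\cup c^-$
from $b^+\cup e^+$. The half-planes $a^-$ and $c^-$ are not nested, because
$a\notin\eta$ and $c$ misses $\Lambda$. So they are disjoint, and likewise
for $b^+$ and $e^+$. Finally, $\Lambda$ runs from $a^-$ to $b^+$ and
separates $c^-$ from $e^+$.

(2) The line $\Lambda$ and a leaf common to $\eta_1$, $\eta_2$ and $\Lambda$
cut $P$ into four quadrants. Each quadrant contains one of the four
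half-planes, and the two half-planes of each $\eta_i$ lie in opposite
quadrants.
\end{proof}

\subsection{Transverse Loops and Winding Numbers}

A \emph{transverse loop} is a $1$-periodic transverse path $\Gamma:\R\to O$.
Its lifts to $P$, taken up to integer shifts of the parameter, are proper
transverse lines. Let $w$ be the winding number of $\Gamma$ in the plane
$\wS$. It vanishes outside a compact set. It is bounded, since $\Gamma$ is
locally a finite union of graphs in a flow box. As one moves up a leaf, $w$
increases by one for each passage of $\Gamma$ and is otherwise constant. We
say that $\Gamma$ \emph{captures} a leaf of $O$, and also its lifts to $P$,
if $w>0$ somewhere on that leaf.

\begin{lemma}\label{winding}
\begin{enumerate}
\item A leaf of $\mathcal F$ that meets the projection of $\Gamma$ to $S$ is
not a circle, and is met only finitely many times in each period.
\item Let $b,c$ be leaves of $P$. If $\Gamma$ captures $c$ but not $b$, then
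$\Gamma$ has a lift $\Lambda$ such that $b$ lies below $\Lambda$ and $c$
does not.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum $\sum_{T\in G}w\circ T$ descends to a bounded function on $S$,
defined off the projected loop. Along a leaf, it increases by one at each
passage of that loop and never decreases.

(2) By (1), only finitely many lifts of $\Gamma$ meet $b$ or $c$. Choose
$x\in c$ and $y\in b$ higher on their leaves than all these intersections.
Then $w(\pi x)>0\ge w(\pi y)$. The difference $w(\pi x)-w(\pi y)$ is the sum
of the algebraic intersection numbers of the lifts of $\Gamma$ with a path
from $y$ to $x$. So some lift $\Lambda$ has $x$ above it and $y$ below it.
By the choice of $y$, this lift misses $b$.
\end{proof}

\section{Bounded Orbits of Non-wandering Points}

Theorem \ref{dichotomy} rests on the following local statement, which makes
no assumption on the fixed point set.

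\begin{prop}\label{three}
Suppose that $f$ has no non-contractible periodic orbit. Then each point of
$\wS\setminus\wX$ has a neighbourhood $V$ such that the orbit of any
non-wandering point of $\wf$ meets $T(V)$ for at most two elements $T\in G$.
\end{prop}

We first deduce the theorem, and prove the proposition in
Section \ref{proofthree}.

\subsection{From Proposition \ref{three} to Theorem \ref{dichotomy}}
\label{covering}

Suppose that $f$ has no non-contractible periodic orbit, and put
$L=\max_z d(z,\wf(z))$. Since $X$ consists of fixed points, it lies in the
interior of a closed disk. Let $D\subset\wS$ be a lift of this disk, and put
$N=\inte D\cap\wf^{-1}(\inte D)$. The translates of $D$ are disjoint, and
those of $N$ cover $\wX$. By compactness of $S$, the set
$C=\wS\setminus\bigcup_T T(N)$ is covered by the translates of finitely many
bounded neighbourhoods $V_1,\dots,V_r$ given by Proposition \ref{three}.

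As $\wf(N)\subset D$, consecutive points of an orbit that lie outside $C$
belong to the same translate of $D$. So an orbit that avoids $C$ has
diameter at most $\diam D$. In any other orbit, every point is within
$L+\diam D$ of a point of the orbit that lies in $C$. For a non-wandering
orbit, the points in $C$ are covered by at most $2r$ of the sets $T(V_i)$.
Such an orbit is therefore covered by $2r$ sets of diameter at most
$R=\max_i\diam V_i+2(L+\diam D)$. Its steps have length at most $L$, so its
diameter is at most $2r(R+L)$. \qed

\subsection{A Crossing Gives a Periodic Orbit}

\begin{lemma}\label{realize}
Let $\beta$ be an admissible segment and let $\tau$ lift an element
$T\neq1$ of $G$. If $\beta$ crosses $\tau\beta$, then $f$ has a
non-contractible periodic orbit.
\end{lemma}

\begin{proof}
Write $\beta=[a,b]$ and let $\gamma$ be a transverse path from $a$ to $b$.
Put $A_i=\tau^i(a^-)$, $B_i=\tau^i(b^+)$ and $\gamma_i=\tau^i(\gamma)$.
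Choose $q\ge1$ such that $g^q(A_i)$ meets $B_i$.

By hypothesis $A_0,B_0,A_1,B_1$ are pairwise disjoint. Lemma \ref{brouwer},
applied to $\tau$, shows that all the $A_i$ are pairwise disjoint, and so
are all the $B_i$. A transverse path can neither enter $A_i$ nor leave
$B_i$, so $\gamma_j$ misses $A_i\cup B_i$ when $j\ne i$. It follows that
$A_i\cap B_j=\emptyset$ for all $i,j$, since otherwise one of these two
half-planes would contain the boundary leaf of the other. By \eqref{trap} we
also have
\begin{equation}\label{disjoint}
g^m(A_i)\cap g^{m'}(A_j)=\emptyset=g^m(B_i)\cap g^{m'}(B_j)
\qquad(i\neq j,\ m,m'\in\Z).
\end{equation}

For large $k$ the paths $\gamma_k$ and $\gamma_0$ are disjoint, so
$\{A_k,B_k\}$ is not linked with $\{A_0,B_0\}$. Take the least $k\ge2$ for
which these pairs are not linked. Then $\{A_k,B_k\}$ is linked with
$\{A_1,B_1\}$ but not with $\{A_0,B_0\}$. Hence it is linked with
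$\{B_0,B_1\}$ or with $\{A_0,A_1\}$. Replacing $g$ by $g^{-1}$ exchanges the
roles of the $A_i$ and the $B_i$, so we may assume the first case. The set
$A_k\cup g^{-q}(B_k)$ is arcwise connected, contains $A_k\cup B_k$ and
misses $B_0\cup B_1$. Therefore
\begin{equation}\label{wall}
A_k\cup g^{-q}(B_k)\ \text{ separates }B_0\text{ from }B_1.
\end{equation}

Put $n=2q$. The half-plane $g^n(A_0)$ meets $B_0$, and we claim that it also
meets $B_1$. If not, $A_1\cup g^{-q}(B_1)$ misses $g^q(A_0)\cup B_0$. As in
\eqref{wall}, it then separates $A_0$ from $B_0$. This is absurd, because
$g^q(A_0)$ is connected and meets both.

Take a path in $g^n(A_0)$ from $B_0$ to $B_1$, and stop it when it first
reaches $g^{-n-1}(B_1)$. Call the resulting path $\alpha$. Since
$g^{-n}(B_1)$ lies in the interior of $g^{-n-1}(B_1)$, the path
$g^n(\alpha)$ misses $B_1$. On the other hand, $g^{n+1}(\alpha)$ meets $B_0$
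and $B_1$ and misses $A_k$. By \eqref{wall}, it meets $g^{-q}(B_k)$. As
$n+1+q\le kn$, the path $g^{kn}(\alpha)$ meets $B_k$.

Now let $h=\tau^{-1}g^n$ and $C=\alpha\cup B_0$. We have just shown that
$h^k(C)$ meets $C$, and that $h(\alpha)$ misses $B_0$. By \eqref{disjoint},
$h(\alpha)\subset g^{2n}(A_{-1})$ misses $\alpha$, and $h(B_0)=g^n(B_{-1})$
misses $B_0$. Also $g^n(B_{-1})$ misses $\alpha\subset g^n(A_0)$. Thus
$h(C)\cap C=\emptyset$, and $h$ has a fixed point by Lemma \ref{brouwer}.
Its projection $z\in\wS$ satisfies $\wf^n(z)=T(z)$, or $\wf^{-n}(z)=T(z)$ if
$g$ was replaced by $g^{-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{three}}\label{proofthree}

Let $\psi$ be the leaf of $\wS$ through the given point. By \eqref{trap},
that point has a neighbourhood $V$ such that, for every $y\in V$, the
transverse trajectory from $\wf^{-1}(y)$ to $\wf(y)$ meets $\psi$ at an
interior time. Suppose that a non-wandering orbit meets three translates of
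$V$, and let $O$ be the component of $\wS\setminus\wX$ that contains it. Call
a leaf of $P$ \emph{marked} if it projects onto a translate of $\psi$.

There are a lift $z\in P$ of a point of the orbit, an integer $N\ge 1$ and
marked leaves $a\le b$ such that $z\in\inte a^-$, $g^N(z)\in\inte b^+$, and
$[a,b]$ contains leaves over the three translates of $\psi$. The two
conditions on $z$ hold throughout a neighbourhood $U$ of $z$. Since $\pi(z)$
is non-wandering, there are $y\in U$, $m>N$ and $\kappa\in K$ with
$g^m(y)\in\kappa U$. A transverse path through the iterates of $y$ meets
$a,b,\kappa a,\kappa b$ in this order. So there is a triple $(a,b,\kappa)$,
with $\kappa\in K$ and $a$ marked, such that
\begin{equation}\label{triple}
\begin{gathered}
a\le b<\kappa a,\qquad \beta=[a,\kappa b]\text{ is admissible, and}\\
[a,b]\text{ contains leaves over }T\psi\text{ for three different }T\in G.
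\end{gathered}
\end{equation}

Given such a triple, join a point of $a$ to its image under $\kappa$ by a
transverse path. This path projects to a transverse loop $\Gamma$. It extends
to a lift $\Lambda_0$ of $\Gamma$ with $\Lambda_0(t+1)=\kappa\Lambda_0(t)$,
which meets $a$ at time $0$ and $b$ at a time $\ell\in[0,1)$. Thus $\beta$
consists of the leaves met by $\Lambda_0|_{[0,1+\ell]}$. By
Lemma \ref{winding}(1), $\beta$ contains finitely many marked leaves, and no
non-trivial deck transformation fixes a marked leaf. We choose the triple so
that the number of marked leaves in $\beta$ is minimal.

\begin{claim}\label{once}
Each $T\neq1$ has at most one lift $\tau$ with $[a,b]\subset\tau\beta$.
\end{claim}

\begin{proof}
First, $a$ is the only leaf of $[a,b]$ over $\pi(a)$. Otherwise we could
replace $a$ by the next marked leaf of $[a,b]$, against minimality.

Suppose that $\tau_1\ne\tau_2$ are two such lifts. Put
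$[a_1,b_1]=\tau_1^{-1}[a,b]$ and $\kappa_1=\tau_2^{-1}\tau_1\in K$. Then
$\beta$ contains $[a_1,b_1]$ and $\kappa_1[a_1,b_1]$. After exchanging
$\tau_1$ and $\tau_2$ if necessary, $a_1<\kappa_1a_1$. By the first remark,
$b_1<\kappa_1a_1$. So $(a_1,b_1,\kappa_1)$ satisfies \eqref{triple}. Its
segment $[a_1,\kappa_1b_1]$ lies in $\beta$ and omits $a$, because
$a_1\neq a$. This contradicts minimality.
\end{proof}

\begin{claim}\label{updown}
There are lifts $\tau_1,\tau_2$ of non-trivial elements of $G$, a segment
$\eta_1\subset\tau_1\beta$ that descends through $\Lambda_0$, and a segment
$\eta_2\subset\tau_2\beta$ that ascends through $\Lambda_0$.
\end{claim}

\begin{proof}
The winding number $w$ of $\Gamma$ is non-constant on each of the three
translates of $\psi$. So it takes positive values on two of them, or
negative values on two of them. Reversing the orientation of $S$ changes the
sign of $w$ and exchanges ``above'' and ``below'', which leaves the claim
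unchanged. We may therefore assume that $\Gamma$ captures two leaves $\phi$
and $u\phi$, with $u\in G\setminus\{1\}$, both met by $\Gamma|_{[0,\ell]}$.
Note that $u$ preserves $O$.

Let $k\ge1$ be the largest integer for which some leaf $\chi$ is captured by
both $\Gamma$ and $u^k\Gamma$, and is met by at least one of them. It exists:
$k=1$ qualifies with $\chi=u\phi$, and large $k$ do not, since $\{w>0\}$ is
bounded. Put $\Gamma'=u^k\Gamma$ and $\phi'=u^{k+1}\phi$. By maximality,
$u^{k+1}\Gamma$ does not capture $u\phi$, and $\Gamma$ does not capture
$u^{k+1}\phi$. In other words, each of the loops $\Gamma,\Gamma'$ meets, at
some time in $[0,\ell]$, a leaf that the other loop does not capture. This
leaf is $\phi$ for $\Gamma$ and $\phi'$ for $\Gamma'$.

Fix a lift $c$ of $\chi$, and let $\Lambda_1,\dots,\Lambda_r$ be the lifts
of $\Gamma$ and $\Gamma'$ that meet $c$. Here $r\ge1$. Suppose that
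$\Lambda_i$ lifts $\Gamma$, and let $t_0\in[0,\ell]$ be a time at which
$\Gamma$ meets $\phi$. Shift the parameter by an integer so that $\Lambda_i$
meets $c$ during $[t_0,t_0+1]$, and let $a_i,b_i$ be the leaves that it
meets at times $t_0$ and $t_0+1$. For lifts of $\Gamma'$, do the same with
$\phi'$. Then:
\begin{itemize}
\item $[a_i,b_i]\subset\tau\beta$, where $\tau$ lifts $1$ or $u^k$ according
as $\Lambda_i$ lifts $\Gamma$ or $\Gamma'$;
\item the other loop captures $c$, but neither $a_i$ nor $b_i$. In
particular $a_i<c<b_i$.
\end{itemize}

The upper ends of the leaves $b_1,\dots,b_r$ are linearly ordered in the
half-plane $c^+$, from the lower end of $c$ to its upper end. Choose $i$ so
that the upper end of $b_i$ is highest. The upper end of $b_j$ is above
$\Lambda_j$, so $b_i$ lies below none of the $\Lambda_j$. By
Lemma \ref{winding}(2), the other loop has a lift $\Lambda$ such that $b_i$
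lies below $\Lambda$ and $c$ does not. This lift is not one of the
$\Lambda_j$, so it misses $c$, and $c$ lies above it. Hence $[c,b_i]$
descends through $\Lambda$. A deck transformation that sends $\Lambda$ to
$\Lambda_0$ sends $[c,b_i]$ to the required $\eta_1$, with $\tau_1$ a lift
of $u^{k}$ or $u^{-k}$.

The same argument in $c^-$, with the $a_j$ in place of the $b_j$, gives a
segment $[a_i,c]$ that ascends through a lift of the other loop. This yields
$\eta_2$.
\end{proof}

We can now conclude. Consider the intervals $J(\eta_i)$ for the line
$\Lambda_0$. They are bounded, because $\eta_i$ contains finitely many
marked leaves. Applying a power of $\kappa$ to $\eta_i$ and $\tau_i$, we may
assume that $\inf J(\eta_i)\in[-1,0)$.

If $J(\eta_i)\subset(-1,\ell)$, then $\tau_i\beta$ crosses
$\kappa^{-1}\beta$ by Lemma \ref{cross}(1), and Lemma \ref{realize} gives a
non-contractible periodic orbit. So both intervals contain $[0,\ell]$. Then
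$\tau_1\beta$ and $\tau_2\beta$ both contain $[a,b]$, and they cross by
Lemma \ref{cross}(2). In particular $\tau_1\neq\tau_2$. By Claim \ref{once},
$\tau_1$ and $\tau_2$ lift different elements of $G$. Lemma \ref{realize}
again gives a non-contractible periodic orbit, contrary to the hypothesis.
\qed

\section{Bounded Deviations on the Torus}

In this section $S=\T^2$, and we write $F=\wf$.

\begin{lemma}[Theorem A of \cite{ST}]\label{perp}
If $\rho(F)$ is the segment from $0$ to a vector $v$ of irrational slope,
then $\langle F^n(x)-x,v^\perp\rangle$ is bounded, uniformly in $x\in\R^2$
and $n\in\Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{deviation}]
The only rational point of $\rho(F)$ is $0$, so $f$ has no non-contractible
periodic orbit. The extreme point $v$ of $\rho(F)$ is the rotation vector of
an ergodic measure \cite{MZ}. Hence there is $z\in\R^2$, with recurrent
projection, such that $(F^n(z)-z)/n\to v$. Its orbit meets infinitely many
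translates of every neighbourhood of $z$, so $z$ is wandering by
Proposition \ref{three}. Fix a round open disk $U$ with
$F^n(U)\cap U=\emptyset$ for all $n\neq0$.

\smallskip
\emph{Step 1. For each open disk $V\subset U$ there is a path $\lambda_V$,
invariant under a non-zero integer translation $e$, that lies in
$\bigcup_{0\le j\le N}F^j(V)+\Z^2$ for some $N$.}

Since $f$ has no wandering point, $F^n(V)$ meets $V+\xi$ for pairs
$(n,\xi)$ with $\xi\in\Z^2$ and $n$ arbitrarily large. Here $\xi\ne0$ by the
choice of $U$. The numbers $\langle\xi,v^\perp\rangle$ are therefore
non-zero, and they are bounded by Lemma \ref{perp}. So two such pairs
satisfy $e=n'\xi-n\xi'\neq0$. The open set
\[
\bigcup_{0\le j\le n'}\bigl(F^{jn}(V)-j\xi\bigr)\ \cup
\bigcup_{0\le j\le n}\bigl(F^{jn'}(V)-j\xi'\bigr)
\]
is connected, and contains two translates of $F^{nn'}(V)$ that differ by
$e$. So it contains a path from some point $x$ to $x+e$. The translates of
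this path by $\Z e$ form $\lambda_V$.

\smallskip
Let $m_n(V)$ and $M_n(V)$ be the infimum and the supremum of
$\langle F^n(x)-x,v\rangle$ over $x\in V$. Let $m_n$ and $M_n$ be the same
quantities over $\R^2$.

\smallskip
\emph{Step 2. For fixed $V$, the differences $M_n-M_n(V)$ and $m_n(V)-m_n$
are bounded independently of $n$.}

Let $p$ be the linear form with $p(e)=0$ and $p(v)=\|v\|^2$. By
Lemma \ref{perp}, $p$ and $\langle\cdot,v\rangle$ differ by a bounded amount
on all displacements $F^n(x)-x$. Since $p$ is bounded on $\lambda_V$, Step 1
gives $p\le M_n(V)+O(1)$ on $F^n(\lambda_V)$. Every point has an integer
translate $x$ with $p(x)<\inf p(\lambda_V)$ and $p(x)=O(1)$. The ray
$x-\R_+v$ misses $\lambda_V$. Its image under $F^n$, along which
$p\to-\infty$, therefore misses the periodic path $F^n(\lambda_V)$. Hence
$p(F^n(x))\le M_n(V)+O(1)$, and so $M_n\le M_n(V)+O(1)$. The bound for $m_n$
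is symmetric.

\smallskip
\emph{Step 3. The sequence $(m_n)_{n\ge0}$ is bounded below.}

Suppose not. The orbit of $z$ shows that $M_n\to+\infty$. By
Lemma \ref{perp}, the orbit of $U$ lies in a closed strip $\Sigma$ parallel
to $v$. The set $\lambda_U\cap\Sigma$ is compact and separates the two ends
of $\Sigma$. Cover it by finitely many sets $U_1,\dots,U_s$ of the form
$F^j(U)+\xi$ with $\xi\in\Z^2$. Each $U_i$ is disjoint from its iterates.

Let $V\subset U$ be an open disk. By Step 2, there are arbitrarily large $n$
for which the connected set $F^n(V)\subset\Sigma$ reaches far towards both
ends of $\Sigma$. It then meets some $U_i$. So $V$ contains a smaller disk
that is mapped into some $U_i$, at a time as late as we wish. Repeating this
$s+1$ times, we find an orbit that visits some $U_i$ twice, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conservative}]
The compact convex set $\rho(F)$ contains $0$. A rational point of $\rho(F)$
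is the rotation vector of a periodic orbit if it is an interior point
\cite{Franks89}, or if $\rho(F)$ is a segment and $f$ preserves area
\cite{Franks95}. So $\rho(F)$ is either $\{0\}$ or a segment of irrational
slope.

In the first case $f$ is Hamiltonian. Corollary I of \cite{Forcing} states
that a Hamiltonian homeomorphism with only contractible periodic orbits, and
with its fixed points in a disk, has uniformly bounded displacements.

In the second case $0$ is an endpoint of $\rho(F)$. Indeed, by Theorem C of
\cite{Forcing}, the boundary of a rotation set contains no segment of
irrational slope with a rational point in its interior. Let $v$ be the other
endpoint. The displacements are unbounded because $v\neq0$. For $n\ge0$ they
stay at bounded distance from $\R_+v$, by Lemma \ref{perp} and
Theorem \ref{deviation}.
\end{proof}

\end{document}
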